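\documentclass{amsart}

\usepackage{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{teo}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{remark}[prop]{Remark}

\numberwithin{equation}{section}

\title[The fractional Croke-Osserman-Taylor inequality]{A short proof of the fractional\\ Croke-Osserman-Taylor inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bianchi and Brasco estimated the first Dirichlet eigenvalue of the fractional Laplacian on a planar domain from below, by means of the inradius and the number of holes. We reprove their theorem by counting the cells of a grid and expanding in one Fourier series. No capacity or interpolation theory is needed. The constant we obtain is explicit, and it has the optimal order both as $s\searrow 1/2$ and as $s\nearrow 1$.
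\end{abstract}

\maketitle

\begin{center}
\begin{minipage}{10cm}
\small
\tableofcontents
\end{minipage}
\end{center}

\section{Introduction}

\subsection{Goal of the paper}
Given $0<s<1$ and a measurable set $E\subseteq\mathbb{R}^2$, put
\[
[u]^2_{W^{s,2}(E)}=\iint_{E\times E}\frac{|u(x)-u(y)|^2}{|x-y|^{2+2s}}\,dx\,dy.
\]
The best constant in the fractional Poincar\'e inequality on a non-empty open set $\Omega\subseteq\mathbb{R}^2$ is
\[
\lambda_1^s(\Omega)=\inf_{u\in C^\infty_0(\Omega)\setminus\{0\}}\frac{[u]^2_{W^{s,2}(\mathbb{R}^2)}}{\|u\|^2_{L^2(\Omega)}},
\]
where $u=0$ outside $\Omega$. It is small if $\Omega$ contains a large disk, that is, if the {\it inradius} $r_\Omega$, the supremum of the radii of the disks in $\Omega$, is large. Bianchi and Brasco \cite{BB2} proved a quantitative converse for $s>1/2$ in the following class of sets.

\begin{definition}
Let $(\mathbb{R}^2)^*=\mathbb{R}^2\cup\{\infty\}$ be the Riemann sphere and let $k\ge 1$ be an integer. A connected open set $\Omega\subseteq\mathbb{R}^2$ is {\it multiply connected of order $k$} when $(\mathbb{R}^2)^*\setminus\Omega$ has exactly $k$ components.
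\end{definition}

Our purpose is to give a short proof of their result, which assumes only elementary facts about Fourier series.

\subsection{The Croke-Osserman-Taylor inequality}
Let $\lambda_1(\Omega)$ be the Poincar\'e constant defined with $\|\nabla u\|^2_{L^2(\Omega)}$ in the numerator. For $k=1$, the bound $\lambda_1(\Omega)\ge C\,r_\Omega^{-2}$ goes back to Makai \cite{Mak} and Hayman \cite{Ha}. Osserman \cite{Os} treated every $k$, with a constant of order $k^{-2}$. The estimate with the right order,
\begin{equation}\label{COT}
\lambda_1(\Omega)\ge \frac{C}{k\,r_\Omega^2},
\end{equation}
is due to Taylor \cite{Ta}, who used capacities, and to Croke \cite{Cr}, who used a Cheeger-type inequality and reached $C=1/2$ for $k\ge 2$.

The fractional problem was solved for $k=1$ in \cite{BB1}, where it is also shown that no such bound holds for $s\le 1/2$. The general case was then settled in \cite{BB2}, along the lines of Taylor's proof. Later work on neighbouring questions also relies on capacity: see \cite{BoB} for local Poincar\'e-Sobolev constants, \cite{BoT} for a fractional capacitary inradius and \cite{BBB} for operators of higher order. We know of no earlier proof of the theorem below other than the one in \cite{BB2}.

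\subsection{Main result}
We prove \cite[Theorem 1.1]{BB2} in the following explicit form.

\begin{teo}[Main Theorem]\label{teo:main}
If $1/2<s<1$ and $\Omega\subseteq\mathbb{R}^2$ is multiply connected of order $k$, then
\[
\lambda_1^s(\Omega)\ge \frac{\vartheta_s}{k^s}\left(\frac{1}{r_\Omega}\right)^{2s},\qquad\text{where}\quad \vartheta_s=\frac{1}{256}\,\frac{2s-1}{1-s}.
\]
In particular, $\vartheta_s/(2s-1)\to 1/128$ as $s\searrow 1/2$, and $(1-s)\,\vartheta_s\to 1/256$ as $s\nearrow 1$.
\end{teo}

By \cite[Theorem 1.2]{BB2}, neither these two rates nor the power of $k$ can be improved.

\subsection{Comments on the proof}
We keep the outline of \cite{Ta} and \cite{BB2}. The plane is cut into squares of side comparable to $\sqrt{k}\,r_\Omega$. In each square the complement of $\Omega$ has a large projection on one of the axes, and this forces a Poincar\'e inequality there. What changes is the proof of these two facts.
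\begin{enumerate}
\item The first is ``Taylor's fatness lemma'' \cite[Lemma 2.1]{BB2}. There it is proved by finding many continua in the complement and controlling the overlaps of their projections. We look instead at the segments which {\it miss} the complement. If there were many of them in both directions, they would form a grid in $\Omega$ enclosing too many holes.
\vskip.2cm
\item The second takes up Sections 3 and 4 and Appendix A of \cite{BB2}. It is deduced from a Maz'ya-type inequality and a lower bound for the fractional capacity. These rest in turn on extension operators for convex sets, on real interpolation estimates for directional seminorms, and on fractional Poincar\'e-Wirtinger and Morrey inequalities. We replace the whole chain by Proposition \ref{prop:poincare}. After reflection, the seminorm controls every Fourier coefficient of $u$ except the mean. On a segment where $u$ has a zero, the other modes must cancel the mean, and so the mean is controlled as well. The two rates in $\vartheta_s$ come from the integrals $\int_0^1 t^{1-2s}\,dt$ and $\int_1^\infty t^{-2s}\,dt$.
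\end{enumerate}

The devices used in (2) are familiar. Periodization and Fourier analysis serve to track the factor $1-s$ in the work of Bourgain, Brezis and Mironescu \cite{BBM}; see also \cite{Am}. Our weighted Cauchy-Schwarz inequality is the one behind the usual proof of the Sobolev embedding into continuous functions, and a version for Fourier integrals appears in \cite[Section 3]{BB2}. For the gradient, the Poincar\'e inequality on a square for functions whose zero set has a large projection is classical; see for instance \cite{Man}.

\subsection{Plan of the paper}
The grid argument is in Section \ref{sec:2} and the Fourier argument is in Section \ref{sec:3}. They are combined in Section \ref{sec:4}.

\section{Preliminaries}\label{sec:2}

\subsection{Notation}
A {\it square} is a product $Q=I_1\times I_2$ of two compact intervals of the same positive length. The coordinate projections are $\Pi_1(x)=x_1$ and $\Pi_2(x)=x_2$. We write $|A|$ for the Lebesgue measure of $A\subseteq\mathbb{R}$ and $\#A$ for its cardinality. The least integer not smaller than $\alpha$ is $\lceil\alpha\rceil$.

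\subsection{Fatness of the complement}

\begin{lemma}[Grid lemma]\label{lm:grid}
Let $\Omega$ be multiply connected of order $k$ with $r_\Omega<\infty$, and let $n=\lceil\sqrt{k}\,\rceil$. Then every square $Q$ of side $L=4\,n\,r_\Omega$ satisfies
\[
\max\big\{|\Pi_1(Q\setminus\Omega)|,\,|\Pi_2(Q\setminus\Omega)|\big\}\ge \frac{L}{2}.
\]
\end{lemma}

\begin{proof}
Write $Q=I_1\times I_2$, $d=2\,r_\Omega$ and $A_i=I_i\setminus\Pi_i(Q\setminus\Omega)$. Thus the segments
\begin{equation}\label{segments}
\{a\}\times I_2\quad (a\in A_1)\qquad\text{and}\qquad I_1\times\{b\}\quad (b\in A_2)
\end{equation}
lie in $\Omega$. If the statement fails, then
\[
\int_0^d \#\big(A_i\cap(t+d\,\mathbb{Z})\big)\,dt=|A_i|>\frac{L}{2}=n\,d,\qquad\text{for } i=1,2.
\]
Hence each $A_i$ contains $n+1$ points whose mutual distances are at least $d$. The corresponding segments \eqref{segments} enclose $n^2$ disjoint open rectangles $R$, each with sides of length at least $d$ and with $\partial R\subseteq\Omega$.

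No such $R$ is contained in $\Omega$. Otherwise the open set $\Omega$ would contain $\overline{R}$, hence a closed disk of radius $r_\Omega$, hence a slightly larger disk. Therefore the $n^2$ disjoint sets $R\setminus\Omega=\overline{R}\setminus\Omega$ are non-empty. Each is both open and closed in $(\mathbb{R}^2)^*\setminus\Omega$, and so contains one of its components. Together with the component of $\infty$, this gives at least $n^2+1>k$ components, a contradiction.
\end{proof}

\section{A Poincar\'e inequality on squares}\label{sec:3}

\begin{prop}\label{prop:poincare}
Let $1/2<s<1$ and let $Q$ be a square of side $L$. Suppose that $u\in C^1(Q)$ vanishes on a compact set $\Sigma\subseteq Q$ with $\max\{|\Pi_1(\Sigma)|,|\Pi_2(\Sigma)|\}\ge L/2$. Then
\[
\|u\|^2_{L^2(Q)}\le 8\,\frac{1-s}{2s-1}\,L^{2s}\,[u]^2_{W^{s,2}(Q)}.
\]
\end{prop}

\begin{proof}
After a translation, a dilation and possibly an exchange of the variables, we have $Q=[0,1]^2$ and $|\Pi_2(\Sigma)|\ge 1/2$. Let $T=[-1,1]^2$, and fold the plane onto $Q$ by the map
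\[
P(x)=\big(\mathrm{dist}(x_1,2\mathbb{Z}),\,\mathrm{dist}(x_2,2\mathbb{Z})\big).
\]
This map is $1$-Lipschitz, and it is even and $2$-periodic in each variable. It sends each quarter of $T$ isometrically onto $Q$, so that
\begin{equation}\label{fold}
\frac14\int_T g(P(z+h))\,dh=\int_Q g(y)\,dy,\qquad\text{for all } z\in\mathbb{R}^2 \text{ and all Borel } g\ge0.
\end{equation}
The function $v=u\circ P$ is a continuous periodic extension of $u$. We set
\[
c_m=\frac14\int_T v(x)\,e^{-i\pi\, m\cdot x}\,dx\quad (m\in\mathbb{Z}^2),\qquad \mathcal{E}=\sum_{m\neq0}|m|^{2s}\,|c_m|^2.
\]
By \eqref{fold} and Parseval's identity,
\begin{equation}\label{parseval}
\|u\|^2_{L^2(Q)}=\sum_{m\in\mathbb{Z}^2}|c_m|^2\le |c_0|^2+\mathcal{E}.
\end{equation}

\vskip.2cm\noindent
{\it Step 1: the seminorm controls $\mathcal{E}$.} Apply \eqref{fold} in each variable, then the inequality $|P(x+h)-P(x)|\le|h|$, and then Parseval's identity in $x$. This gives
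\[
[u]^2_{W^{s,2}(Q)}=\frac1{16}\int_T\int_T\frac{|v(x+h)-v(x)|^2}{|P(x+h)-P(x)|^{2+2s}}\,dh\,dx
\ge\sum_{m\ne0}\frac{|c_m|^2}{4}\int_T\frac{|e^{i\pi\, m\cdot h}-1|^2}{|h|^{2+2s}}\,dh.
\]
For $|t|\le1$ we have $|e^{i\pi t}-1|=2\,|\sin(\pi t/2)|\ge2\,|t|$. Since $T$ contains the disk $\{|h|\le 1/|m|\}$, it follows that
\[
\frac14\int_T\frac{|e^{i\pi\, m\cdot h}-1|^2}{|h|^{2+2s}}\,dh\ge\int_{\{|h|\le1/|m|\}}\frac{(m\cdot h)^2}{|h|^{2+2s}}\,dh=\pi\,|m|^2\int_0^{1/|m|}t^{1-2s}\,dt=\frac{\pi\,|m|^{2s}}{2\,(1-s)}.
\]
Consequently,
\begin{equation}\label{step1}
\mathcal{E}\le\frac{2}{\pi}\,(1-s)\,[u]^2_{W^{s,2}(Q)}.
\end{equation}

\vskip.2cm\noindent
{\it Step 2: $\mathcal{E}$ controls the mean.} On the horizontal line at height $t$, the Fourier coefficients of $v-c_0$ are
\[
a_j(t)=\frac12\int_{-1}^1\big(v(\tau,t)-c_0\big)\,e^{-i\pi j\tau}\,d\tau,\qquad j\in\mathbb{Z}.
\]
Each $a_j$ is even and $2$-periodic. Its $\ell$-th Fourier coefficient is $c_{(j,\ell)}$, except that it is $0$ when $j=\ell=0$. Thus
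\begin{equation}\label{slices}
\int_0^1|a_j(t)|^2\,dt=\sum_{m\neq0,\ m_1=j}|c_m|^2.
\end{equation}
We use the weights $w_j=\max\{1,|j|\}^{2s}$, which satisfy $w_{m_1}\le|m|^{2s}$ for $m\ne0$ and
\[
\sum_{j\in\mathbb{Z}}\frac1{w_j}\le3+2\int_1^\infty t^{-2s}\,dt=3+\frac{2}{2s-1}\le\frac{5}{2s-1}.
\]
If $t\in\Pi_2(\Sigma)$, the function $v(\cdot,t)-c_0$ takes the value $-c_0$ somewhere. A continuous periodic function is bounded by the sum of the moduli of its Fourier coefficients, because its Fourier series converges to it uniformly whenever that sum is finite. By the Cauchy-Schwarz inequality, we get
\[
|c_0|^2\le\Big(\sum_{j\in\mathbb{Z}}|a_j(t)|\Big)^2\le\frac5{2s-1}\sum_{j\in\mathbb{Z}}w_j\,|a_j(t)|^2,\qquad\text{for every } t\in\Pi_2(\Sigma).
\]
Integrating over $\Pi_2(\Sigma)\subseteq[0,1]$ and using \eqref{slices}, we find
\begin{equation}\label{step2}
\frac{|c_0|^2}{2}\le\frac5{2s-1}\sum_{m\ne0}w_{m_1}\,|c_m|^2\le\frac{5}{2s-1}\,\mathcal{E}.
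\end{equation}

\vskip.2cm\noindent
{\it Step 3: conclusion.} From \eqref{parseval}, \eqref{step2} and \eqref{step1},
\begin{equation}\label{step3}
\|u\|^2_{L^2(Q)}\le\frac{11}{2s-1}\,\mathcal{E}\le\frac{22}{\pi}\,\frac{1-s}{2s-1}\,[u]^2_{W^{s,2}(Q)}.
\end{equation}
Since $22/\pi<8$, the proposition is proved.
\end{proof}

\section{Proof of Theorem \ref{teo:main}}\label{sec:4}

There is nothing to prove if $r_\Omega=\infty$. Otherwise, let $n=\lceil\sqrt{k}\,\rceil$ and $L=4\,n\,r_\Omega$. From $k\ge(n-1)^2+1$ we get $2k-n^2\ge(n-2)^2\ge0$, and therefore
\[
L^2\le 32\,k\,r_\Omega^2.
\]
Cover the plane by the squares $Q_z=L\,(z+[0,1]^2)$, $z\in\mathbb{Z}^2$, whose interiors are disjoint. Any $u\in C_0^\infty(\Omega)$ vanishes on the compact set $\Sigma=Q_z\setminus\Omega$, and by Lemma \ref{lm:grid} this set satisfies the hypothesis of Proposition \ref{prop:poincare}. Summing over $z$, we obtain
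\[
\|u\|^2_{L^2(\Omega)}\le 8\,\frac{1-s}{2s-1}\,L^{2s}\sum_{z\in\mathbb{Z}^2}[u]^2_{W^{s,2}(Q_z)}\le 256\,\frac{1-s}{2s-1}\,k^s\,r_\Omega^{2s}\,[u]^2_{W^{s,2}(\mathbb{R}^2)}.
\]
This is the required bound on $\lambda_1^s(\Omega)$.\qed

\begin{remark}
The proof of the first inequality in \eqref{step3} also works for $s=1$, and in that case $\mathcal{E}=\pi^{-2}\,\|\nabla u\|^2_{L^2(Q)}$. The same sum over squares then yields the classical inequality \eqref{COT}, with $C=\pi^2/352>1/36$.
\end{remark}

\end{document}
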